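# Tapering the Coherence Time to Detect Continuous Gravitational Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wide searches for continuous gravitational waves can afford only a limited number of templates. Current semicoherent methods keep one coherence time throughout the run and place templates with a time-averaged metric. Here both choices are optimized, over all statistics quadratic in the data. In the limit of many segments, the optimum over ellipsoidal template cells is found in closed form for up to three phase parameters. Its coherence time peaks in mid-run and falls toward the ends. For three parameters it needs 19 times fewer templates than Stack-Slide methods, and 4 times fewer than any quadratic statistic on the standard grid. No cell of any shape can increase the distance reach by a further 16%. For four-parameter all-sky searches, an explicit design gains factors of 37 and 4.

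**Semicoherent CW searches. —** A spinning neutron star that lacks axial symmetry should emit continuous gravitational waves (CWs). Unless it is a known pulsar, its frequency, its spin-down and often its sky position must be searched for. The $\mathcal F$-statistic [1] is the matched filter for this problem, but months of data require far too many templates. Semicoherent searches such as Stack-Slide [2,3] therefore compute $\mathcal F$ in short segments and add the results along the frequency tracks of a fine grid.

Pletsch and Allen [4] used the large-scale correlations of $\mathcal F$ to construct this grid. Their optimality statement concerns statistics that add one $\mathcal F$ value from each segment. Later work extended their metric [5], showed that long runs also need refinement in the sky [6], and led to the lattice search Weave [7]. Prix and Shaltev [8] optimized the number and length of the segments, and found that a finite observing span can be best.

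Other statistics improve on the plain sum. The sliding coherence window [9], cross-correlation [10] and lag-window tests [11] also use pairs of samples that straddle segment boundaries. Closest to the present work is Dergachev's loosely coherent approach [12]. It averages the coherent power over a family of signals, and shows that a low-pass filter is optimal for an arbitrary band-limited signal. Similar averaging yields time-frequency detectors for chirps [13]. Multistage searches [14,15] save further cost by discarding templates, whereas this work concerns a single stage.

All of these summed or correlated powers are quadratic in the data. The problem addressed here is to find the most sensitive quadratic statistic for a given number of templates, with the statistic and the grid chosen together.

**The tapered method. —** The solution improves on earlier work in four ways.

First, it gives the best quadratic statistic for any template cell, with a closed form for ellipsoids. On such cells, one $\mathcal F$ value per segment is never optimal.

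Second, it replaces the time-averaged metric by a weighted one. The best ellipsoids for two and three parameters are found exactly.

Third, it gives explicit sensitivity limits for cells of arbitrary shape.

Fourth, it can be computed from ordinary $\mathcal F$ values, with one addition per segment and fine-grid template.

Fix a template and remove its phase from the data. Let $\theta\in\mathbb R^k$ be the offset of a signal from this template. As is usual in metric calculations, the phase is taken to be linear in $\theta$ and the antenna pattern is averaged over. The data $x(t)$, of span $T$, then consist of complex white Gaussian noise of unit density and a signal $\sqrt P\,s_\theta(t)$ of unknown initial phase. The waveform and its frequency track are

$$
s_\theta(t)=\exp[2\pi i\,\theta\cdot\gamma(t)],\qquad \nu_\theta(t)=\theta\cdot e(t),\qquad e=\dot\gamma .
\tag{1}
$$

The vector $e(t)$ is smooth and its first component is 1. For a known sky position, $e=(1,t)$ or $(1,t,t^2)$. For all-sky searches, $e=(1,t,\cos\Omega t,\sin\Omega t)$ with $\Omega=2\pi/\mathrm{yr}$, or the corresponding ephemeris.

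The $\mathcal F$-statistic has two such data channels. Averaging over their unknown amplitudes shows that this halves the squared critical ratio of every statistic below, so the second channel is omitted.

Each template is responsible for a compact cell $E$ of offsets. The number of templates is inversely proportional to the cell volume $V$. A quadratic statistic $\langle x,Kx\rangle$, with $K$ Hermitian, has noise variance $\operatorname{Tr}K^2$. Its *critical ratio* is its mean shift in units of the noise standard deviation. For the worst signal in the cell this equals $P\sqrt J$, where

$$
J=\frac{R^2}{\operatorname{Tr}K^2},\qquad R=\min_{\theta\in E}\langle s_\theta,Ks_\theta\rangle>0 .
\tag{2}
$$

The distance reach is proportional to $J^{1/4}$. For perfectly matched Stack-Slide, $J$ is $T$ times the segment length. Terms linear in $x$, or bilinear without a complex conjugate, average to zero over the initial phase and only add variance.

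The largest possible $J$ is

$$
J_*(E)=\min_\mu I(\mu),\qquad
I(\mu)=\iint|\langle s_\theta,s_{\theta'}\rangle|^2\,d\mu(\theta)\,d\mu(\theta'),
\tag{3}
$$

where $\mu$ ranges over probability distributions on $E$. Thus $J_*$ is the least energy of a unit charge on the cell, with the noise-free $\mathcal F$-statistic as the interaction potential.

The proof is the least-favorable-prior argument of robust detection theory [16]. Put $K_\mu=\int|s_\theta\rangle\langle s_\theta|\,d\mu$, so that $\operatorname{Tr}K_\mu^2=I(\mu)$. For any $K$,

$$
R\le\operatorname{Tr}(KK_\mu)\le[I(\mu)\operatorname{Tr}K^2]^{1/2},
$$

and hence $J\le I(\mu)$. A minimizing $\mu$ exists by compactness. Moving a little of its mass to any $\theta\in E$ cannot lower $I$, which gives $\langle s_\theta,K_\mu s_\theta\rangle\ge I(\mu)$. So $K=K_\mu$ attains the bound.

Now take the *many-segment limit*, in which $E$ is dilated by a factor $\lambda\to\infty$ at fixed $T$. Statements below hold to leading order in this limit. Let $p_t(\nu)$ be the density of $\nu_\theta(t)$ when $\theta$ is drawn from $\mu$. If the Fourier transform of the undilated distribution satisfies $|\hat\mu(\xi)|\le C/(1+|\xi|)$, then

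$$
I\simeq\int dt\int d\nu\;p_t(\nu)^2 .
\tag{4}
$$

To see this, write $I=\iint|\hat\mu(\lambda[\gamma(t)-\gamma(t')])|^2dt\,dt'$ and substitute $t'=t+v/\lambda$. The integrand tends to $|\hat\mu(v\,e(t))|^2$. It is at most $C^2/(1+|v|)^2$, because the first component of $\gamma$ is $t$. Dominated convergence and Plancherel's theorem give Eq. (4).

Conversely, let $q(t,\nu)\ge0$ be a continuous weight of compact support in the time-frequency plane, dilated along with the cell. The implementation given below realizes a statistic with

$$
R\simeq\min_{\theta\in E}\int q(t,\nu_\theta(t))\,dt,\qquad
\operatorname{Tr}K^n\simeq\iint q^n\,dt\,d\nu .
\tag{5}
$$

Consider an ellipsoid $E=\{\Sigma^{1/2}u:|u|\le1\}$. At time $t$ its tracks fill a band of width

$$
W(t)=2\sqrt{e(t)^{\mathsf T}\Sigma\,e(t)} .
$$

Then

$$
\int\frac{dt}{W}\le J_*\le\kappa_k\int\frac{dt}{W},\qquad
\kappa_1=\kappa_2=\kappa_3=1,\quad \kappa_4=\frac{32}{3\pi^2}.
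\tag{6}
$$

For the lower bound, take $q=1/W(t)$ on the band, with an arbitrarily narrow ramp to zero outside it. Both $R$ and $\operatorname{Tr}K^2$ then approach $\int dt/W$.

For the upper bound with $k\le3$, let $u$ consist of the first $k$ coordinates of a random unit vector in $\mathbb R^3$. By Archimedes' theorem, $p_t$ is uniform across the band, so $\int p_t^2\,d\nu=1/W$. For $k=4$, use a random unit vector in $\mathbb R^4$. Then $p_t$ is a semicircle and $\int p_t^2\,d\nu=\kappa_4/W$. The two Fourier transforms, of the forms $\sin\xi/\xi$ and $2J_1(\xi)/\xi$, decay as required.

The best statistic therefore sums the power over the bundle of tracks, with weight $1/W(t)$. This is optimal for $k\le3$, and within 2% in reach for $k=4$. Its local coherence time is $1/W(t)$.

**The best cells. —** The standard grid [2,4–7] averages the segment metrics. For many short segments this gives $\Sigma^{-1}\propto\int ee^{\mathsf T}dt$. Equation (6) calls instead for the weighted metric

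$$
\Sigma^{-1}\propto\int\frac{e\,e^{\mathsf T}}{W^3}\,dt .
\tag{7}
$$

Indeed, convexity of $y^{-1/2}$ gives, for any other ellipsoid $\Sigma'$,

$$
\int\frac{dt}{W'}\ge\int\frac{dt}{W}-2\operatorname{Tr}\Big[(\Sigma'-\Sigma)\int\frac{ee^{\mathsf T}}{W^3}dt\Big].
$$

At fixed $\det\Sigma'$, the right side is largest when $\Sigma'^{-1}$ is proportional to the integral in Eq. (7). Iterating Eq. (7) at fixed volume therefore increases $\int dt/W$ until a fixed point is reached, for any ephemeris. The iteration resembles Tyler's reweighting of scatter matrices [17].

*Two parameters.* For $e=(1,t)$ and $|t|\le T/2$, every ellipse has $W^2=4b[(t-t_1)^2+t_0^2]$ and $V=\pi bt_0$. The integral of $1/W$ is largest for $t_1=0$. With $y=T/2t_0$,

$$
J_*^2V=\frac{\pi T}{2}\,\frac{\operatorname{arsinh}^2y}{y}.
\tag{8}
$$

The maximum is $1.735\,T$, at $y=3.32$.

*Three parameters.* For $e=(1,t,t^2)$, every ellipsoid satisfies

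$$
J_*^3V\le\frac{4\pi^4}{9\sqrt3}\approx24.99,
\tag{9}
$$

however long the run, and this constant is sharp.

To prove it, put $t=\tan(\varphi/2)$ and $n=(1,\cos\varphi,\sin\varphi)$. Then

$$
\nu_\theta=(1+t^2)\,X\cdot n,\qquad X=\tfrac12(\theta_0+\theta_2,\ \theta_0-\theta_2,\ \theta_1),
$$

with $d^3\theta=4\,d^3X$ and $dt=(1+t^2)\,d\varphi/2$. Let $\Sigma_X$ describe the cell in the coordinates $X$. Extending the run to all times gives

$$
J_*\le\frac14\int_0^{2\pi}(n^{\mathsf T}\Sigma_Xn)^{-1/2}d\varphi,\qquad V=\frac{16\pi}{3}\sqrt{\det\Sigma_X}.
$$

The vector $n$ is null in $2+1$ dimensions, and the integrand is homogeneous of degree $-1$ in $n$. Both expressions are therefore Lorentz invariant. A Lorentz transformation brings the positive matrix $\Sigma_X$ to the form $\operatorname{diag}(\sigma_0,\sigma_1,\sigma_2)$.

The Cauchy–Schwarz inequality, together with $\int d\varphi/(a\cos^2\varphi+b\sin^2\varphi)=2\pi/\sqrt{ab}$, now gives

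$$
J_*\le\frac{\pi}{2}\,[(\sigma_0+\sigma_1)(\sigma_0+\sigma_2)]^{-1/4}.
$$

Inserting $\sigma_0+\sigma_i\ge3(\sigma_0\sigma_i^2/4)^{1/3}$ yields Eq. (9).

Both inequalities are equalities when $\sigma_1=\sigma_2=2\sigma_0$. With a time scale $t_0$ restored, the optimal cell and its width are

$$
3\theta_0^2+t_0^2(\theta_1^2+2\theta_0\theta_2)+3t_0^4\theta_2^2\le\tfrac23W_0^2,\qquad
W=W_0\Big(1+\frac{t^2}{t_0^2}\Big).
\tag{10}
$$

So the optimal coherence time is a Lorentzian in $t$. A finite run gives $J_*=(2t_0/W_0)\arctan(T/2t_0)$, which approaches equality in Eq. (9) for $t_0\ll T$.

*All-sky searches.* The four tracks can be recombined as

$$
1,\qquad t,\qquad 2(1-\cos\Omega t)/\Omega^2,\qquad 6(\Omega t-\sin\Omega t)/\Omega^3 .
$$

For spans well below a year these equal $1,t,t^2,t^3$, with relative errors $O(\Omega^2t^2)$. Assume that the search resolves all four. As in Ref. [4], neglect the Earth's rotation within a cell.

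Define the effective number of segments by

$$
N=\frac{(\operatorname{Tr}K^2)^3}{(\operatorname{Tr}|K|^3)^2}.
$$

For Stack-Slide this is the actual number. For any positive $K$, the skewness in noise is $2/\sqrt N$.

Stretching time by $a$ and frequency by $b$ multiplies $J$ by $a/b$, $N$ by $ab$, and $V$ by $b^4/a^6$. Any method can thus enlarge its cells by shortening its span, at the price of a smaller $N$ and heavier noise tails. A fair comparison holds both $J$ and $N$ fixed, and so uses the invariant $J^5NV$.

A good design uses Epanechnikov's parabolic weight [18] with a taper:

$$
q=\frac1c\max\Big(1-\frac{\nu^2}{c^2},\,0\Big),\qquad c(t)=\sqrt{1+t^6}.
\tag{11}
$$

The units of time and frequency are arbitrary. The weight is cut off at $|t|=L$, and the integrals below converge as $L\to\infty$. Let

$$
A=\int\frac{dt}{c}=\tfrac13B(\tfrac16,\tfrac13)=2.8044,\qquad G=\int\frac{ee^{\mathsf T}}{c^3}\,dt .
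$$

Since $q\ge c^{-1}-\nu^2c^{-3}$, the response to *every* offset is at least $A-\theta^{\mathsf T}G\theta$. The cell $\theta^{\mathsf T}G\theta\le A/6$ therefore has $R\ge5A/6$.

The nonzero entries of $G$ are the moments $m_j=\int t^jc^{-3}dt$. They are beta functions:

$$
m_0=\frac{2A}{3},\qquad m_2=\frac23,\qquad m_4=\frac{8\pi}{9\sqrt3A},\qquad m_6=\frac A3 .
$$

Hence $\det G=(m_0m_4-m_2^2)(m_2m_6-m_4^2)=0.1845$ and $V=(\pi^2/2)(A/6)^2/\sqrt{\det G}=2.510$. Equation (5) gives $\operatorname{Tr}K^2=16A/15$ and $\operatorname{Tr}K^3=64\pi/105$. Therefore

$$
J^5NV=\frac{R^{10}\,V}{(\operatorname{Tr}K^2\operatorname{Tr}K^3)^2}>371 .
\tag{12}
$$

**An implementation. —** Divide the data into segments with midpoints $t_j$ and length $\tau=B/\lambda$. Here $B\to\infty$ arbitrarily slowly, and in particular $B\ll\lambda^{1/2}$. Each segment thus spans many coherence times.

For a given fine-grid template, select the nearest coarse-grid template in each segment. Let $\mathcal F_{jm}$ be the $\mathcal F$-statistic of that coarse template, displaced in frequency by $m/\tau$ for integer $m$. The detection statistic is

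$$
\sum_j\sum_m q(t_j,m/\tau)\,\mathcal F_{jm}.
\tag{13}
$$

The filters labeled by $(j,m)$ are orthonormal, so the eigenvalues of $K$ are the weights in Eq. (13). The traces in Eq. (5) follow as Riemann sums.

To find the response, put $\delta=\lambda/\sqrt B$. Within a segment, $\nu_\theta$ varies by $O(B)\ll\delta$. Choose the coarse grid so that the residual signal $\exp[2\pi i\psi(t)]$ has two properties: $|\dot\psi-\nu_\theta(t_j)|\le\delta$, and the total variation of $\dot\psi$ is at most $\delta$. Its Fourier coefficients $c_m$ on the segment satisfy $\sum_m|c_m|^2=1$.

Whenever $d=|m/\tau-\nu_\theta(t_j)|-\delta$ is at least $\delta$, one integration by parts gives

$$
|c_m|\le\frac{1}{2\pi\tau}\Big(\frac2d+\frac{\delta}{d^2}\Big)\le\frac{3}{2\pi\tau d}.
$$

The bins farther than $2\delta$ from the track therefore hold a fraction of the signal power no larger than

$$
\frac{9}{2\pi^2}\Big[\frac1{\delta\tau}+\frac1{(\delta\tau)^2}\Big]<B^{-1/2}.
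$$

On the remaining bins $q$ is nearly constant, because $\delta/\lambda\to0$. Segment $j$ thus contributes $\tau\,q(t_j,\nu_\theta(t_j))$ to the response at leading order, uniformly over the cell. This proves Eq. (5).

Equation (13) is a sum of order $\lambda$ independent terms with bounded weights, so it is asymptotically Gaussian. At a fixed critical ratio, the signal changes its variance by a fraction $O(\lambda^{-1/2})$. Hence $J$ determines the worst-case detection probability at any fixed false alarm probability.

The sum over $m$ is a convolution in frequency, done once on the coarse grid. A fine-grid template then costs one addition per segment, and there are fewer segments than in Stack-Slide. The price is a coherent step with longer segments. Savings in templates are therefore savings in cost when the incoherent step dominates.

**Performance comparison. —** Consider first any statistic that takes one $\mathcal F$ value from each segment, as in Refs. [2,4,7]. Allow arbitrary weights $a_j$ and unequal lengths $T_j=O(1/\lambda)$, and ignore the coarse-grid mismatch.

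Segment $j$ responds with $T_j\operatorname{sinc}^2(\pi T_j\nu_\theta(t_j))$, where $\operatorname{sinc}y=\sin y/y$. Averaged over the boundary of the ellipsoid, this becomes $b_j=T_j\,r_k(T_jW(t_j)/2)$, with

$$
r_k(y)=\langle\operatorname{sinc}^2(\pi yu_1)\rangle=\sum_{l\ge0}\frac{2(-1)^l(2\pi y)^{2l}}{(2l+2)!}\langle u_1^{2l}\rangle
$$

and $u$ uniform on the unit sphere in $\mathbb R^k$. Since $R\le\sum a_jb_j$ and $\operatorname{Tr}K^2=\sum a_j^2$,

$$
J\le\sum_jb_j^2\le\beta_k\int\frac{dt}{W},\qquad \beta_k=\max_y\,2y\,r_k(y)^2 .
\tag{14}
$$

The maxima lie at $y=0.40$, $0.52$ and $0.61$ for $k=2,3,4$. They give $\beta_2<0.481$, $\beta_3<0.600$ and $\beta_4<0.701$. By Eq. (6), these statistics fall short on every ellipsoid.

For $k=4$, a bound on $J^5N$ is needed. Hölder's inequality for traces gives

$$
R^{10}\le(\operatorname{Tr}K^2\operatorname{Tr}|K|^3)^2\,(\operatorname{Tr}K_\mu^{5/3})^6,\qquad
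\operatorname{Tr}K_\mu^{5/3}\le T^{1/3}I(\mu)^{2/3}.
$$

Thus every quadratic statistic satisfies

$$
J^5N\le C\,T^2\Big(\int\frac{dt}{W}\Big)^4,
\tag{15}
$$

with $C=\kappa_4^4<1.365$.

For one $\mathcal F$ value per segment, the same inequality applied to $\sum a_jb_j$ gives

$$
J^5N\le\Big(\sum_j b_j^{5/3}\Big)^6\le C\Big(\int W^{-2/3}dt\Big)^6 .
$$

Here $C=\max_y(2y)^4r_4(y)^{10}<0.148$, with the maximum at $y=0.53$. A further use of Hölder's inequality gives Eq. (15) with this smaller constant.

Now insert the standard cell. On $|t|\le1$ it has $W^2=4\sum_{l<k}(2l+1)P_l(t)^2$, where $P_l$ are the Legendre polynomials. For $k=2,3,4$,

$$
\det\Sigma=3,\ \ \frac{135}{4},\ \ \frac{23625}{16},\qquad
\int\frac{dt}{W}=0.7603,\ \ 0.6276,\ \ 0.5455 .
$$

The first integral is elementary, and the other two follow from Simpson's rule. Equations (6), (14) and (15) then give Table I.

**Table I.** Cell volumes at equal sensitivity. The last two columns are upper bounds for the standard grid, using the data over which its metric is averaged. Brackets give the minimum factor by which tapering reduces the number of templates.

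| Parameters | Invariant | Tapered | One $\mathcal F$ per segment | Any quadratic statistic |
|---|---|---|---|---|
| $f,\dot f$ | $J^2V/T$ | 1.735 | 0.364 [4.7] | 1.573 [1.1] |
| $f,\dot f,\ddot f$ | $J^3V$ | 24.99 | 1.31 [19] | 6.03 [4.1] |
| all-sky | $J^5NV$ | 371 | 9.98 [37] | 92.1 [4.0] |

The last column covers sliding windows, cross-correlation and loosely coherent kernels on that grid, however they are tuned. At an equal number of templates, tapering increases the reach over Stack-Slide by at least 21%, 27% and 19% in the three cases. For three parameters this doubles the accessible spatial volume. The limit $t_0\ll T$ need not be extreme: $t_0=T/10$ still gives factors of 12 and 2.7 in the second row.

A change of grid alone cannot reach the optimum. Let $k=3$, let the ellipsoid be arbitrary, and let the kernel depend only on the lag $t-t'$. The Cauchy–Schwarz inequality in the lag, with the limit used for Eq. (4), gives

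$$
J\le\frac1T\int d\nu\Big(\int p_t\,dt\Big)^2=\frac1T\int_0^\infty\frac{\ell(y)^2}{y^2}\,dy .
$$

Here $p_t$ is uniform on the band, and $\ell(y)\le T$ is the total time during which $W\le y$. That set contains three times spaced by at least $\ell/2$. Hadamard's inequality for the three vectors $\Sigma^{1/2}e$ gives $\sqrt{\det\Sigma}\,\ell^3/4\le(y/2)^3$. Integrating, $J^3V\le16\pi/3<16.8$, which is well below Eq. (9).

Finally, consider cells of arbitrary shape. They satisfy

$$
J_*^2V\le\frac{256}{9\pi^2}\,T\quad(k=2),\qquad J_*^3V\le10\pi^2\quad(k=3).
\tag{16}
$$

The first bound is exact for cells of any size. The second holds in the many-segment limit for cells of finite surface area, for which $\hat\mu$ has the decay needed in Eq. (4). In both proofs $\mu$ is uniform on the cell.

For $k=2$, one has $\gamma(t)-\gamma(t')=(t-t')\,e((t+t')/2)$ exactly. Extending the lag integral to the whole line turns Eq. (4) into an upper bound. Its right side equals $\iint g(\theta-\theta')\,d\mu\,d\mu$, where

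$$
g(\Delta)=1/|\Delta_1|\ \text{ for }\ |\Delta_0|<|\Delta_1|T/2,\qquad g=0\ \text{ otherwise}.
$$

The set $\{g>y\}$ has area $T/y^2$, so the symmetric decreasing rearrangement of $g$ is $\sqrt{T/\pi}/|\Delta|$. Riesz's inequality [19] states that such a double integral does not decrease when $g$ is rearranged and the cell is replaced by a disk of equal area. The mean inverse distance between two points of a unit disk is $16/(3\pi)$. This gives the first bound.

For $k=3$, use the coordinates $X$, and let $p(\varphi,\nu)$ be the density of $X\cdot n$. Equation (4) gives $J_*\le\|p\|_2^2/2$. The function

$$
S(X)=\int p(\varphi,X\cdot n)\,d\varphi
$$

has mean $\|p\|_2^2$ over the cell. Write $S=U+\bar U$, where

$$
U(X)=\int_0^\infty d\omega\int d\varphi\;\hat p(\varphi,\omega)\,\exp(2\pi i\omega\,X\cdot n)
$$

has its spectrum on the forward light cone. Foschi's sharp Strichartz inequality [20] states, in this normalization, that

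$$
\|U\|_6^6\le4\pi^2\Big(\int_0^\infty\! d\omega\!\int\! d\varphi\,|\hat p|^2\Big)^3=\frac{\pi^2}{2}\|p\|_2^6 .
$$

The spectrum of $U^3$ lies inside the forward cone. The spectrum of $Y=U^2\bar U$ has no backward timelike part, since a null vector cannot be the sum of two forward null vectors and a forward timelike one. Hence $\int U^6=\int U^5\bar U=0$, and

$$
\|S\|_6^6=20\|U\|_6^6+30\operatorname{Re}\int U^4\bar U^2 .
$$

Let $\alpha^2$ be the forward timelike fraction of $\|Y\|_2^2=\|U\|_6^6$. Written as $\int U^3\bar Y$, the last integral is at most $\alpha\|U\|_6^6$ in modulus. Written as $\int Y^2$, it involves only spacelike frequencies and is at most $(1-\alpha^2)\|U\|_6^6$. Since $\min(\alpha,1-\alpha^2)<2/3$,

$$
\|S\|_6^6\le40\|U\|_6^6\le20\pi^2\|p\|_2^6 .
$$

The cell has volume $V/4$ in these coordinates, so Hölder's inequality gives $\|p\|_2^2\le\|S\|_6(V/4)^{-1/6}$. Thus $\|p\|_2^6V\le80\pi^2$, which proves the second bound.

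Ellipsoids on the best lattices cover space with thickness 1.21 in two dimensions and 1.46 in three [21]. Allowing for this overlap, Eq. (16) shows that no quadratic statistic on any bank of the same size reaches more than 10% ($k=2$) or 16% ($k=3$) farther than the tapered method.

**Conclusions. —** The best quadratic statistic for a semicoherent search does not keep a fixed coherence time. It sums power over the tracks of a whole cell, and the best cells make that bundle narrowest in mid-run. For two and three phase parameters, the optimum over ellipsoids has been found exactly, and the room left for other shapes has been bounded. For all-sky searches, an explicit taper outperforms every quadratic statistic on the standard grid.

These gains are constant factors, and the familiar power laws of semicoherent searches are unchanged. They refer to the worst signal in a cell, to stationary Gaussian noise and a linear phase model, and to the limit of many segments. No simulations were performed, and the size of the finite-segment corrections remains to be measured. The all-sky figures apply to spans well below a year, and Eq. (11) is not claimed to be optimal. For longer runs, Eqs. (6) and (7) provide a construction from the actual ephemeris.

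**References**

[1] P. Jaranowski, A. Królak, and B. F. Schutz, Phys. Rev. D **58**, 063001 (1998).

[2] P. R. Brady and T. Creighton, Phys. Rev. D **61**, 082001 (2000).

[3] B. Krishnan *et al.*, Phys. Rev. D **70**, 082001 (2004).

[4] H. J. Pletsch and B. Allen, Phys. Rev. Lett. **103**, 181102 (2009); arXiv:0906.0023.

[5] H. J. Pletsch, Phys. Rev. D **82**, 042002 (2010).

[6] K. Wette, Phys. Rev. D **92**, 082003 (2015).

[7] K. Wette, S. Walsh, R. Prix, and M. A. Papa, Phys. Rev. D **97**, 123016 (2018).

[8] R. Prix and M. Shaltev, Phys. Rev. D **85**, 084010 (2012).

[9] H. J. Pletsch, Phys. Rev. D **83**, 122003 (2011).

[10] S. Dhurandhar, B. Krishnan, H. Mukhopadhyay, and J. T. Whelan, Phys. Rev. D **77**, 082001 (2008).

[11] H. J. Pletsch and C. J. Clark, Astrophys. J. **795**, 75 (2014).

[12] V. Dergachev, Class. Quantum Grav. **27**, 205017 (2010).

[13] A. M. Sayeed and D. L. Jones, IEEE Trans. Signal Process. **43**, 2872 (1995); É. Chassande-Mottin and P. Flandrin, Appl. Comput. Harmon. Anal. **6**, 252 (1999).

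[14] N. Meinshausen, P. Bickel, and J. Rice, Ann. Appl. Stat. **3**, 38 (2009).

[15] P. Kumar and B. Zackay, arXiv:2607.07700.

[16] S. A. Kassam and H. V. Poor, Proc. IEEE **73**, 433 (1985).

[17] D. E. Tyler, Ann. Statist. **15**, 234 (1987).

[18] V. A. Epanechnikov, Theory Probab. Appl. **14**, 153 (1969).

[19] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, 2001), Theorem 3.7.

[20] D. Foschi, J. Eur. Math. Soc. **9**, 739 (2007), Sec. 6.

[21] R. Prix, Class. Quantum Grav. **24**, S481 (2007).
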